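\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title{A short proof of the Lawson conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short, self-contained proof of Brendle's theorem that the Clifford torus is the only embedded minimal torus in $S^3$. We perturb Brendle's two-point function by the solution of a Poisson equation, after which the second derivative test at a single pair of points suffices. No strong maximum principle and no unique continuation theorem is needed.
\end{abstract}
\maketitle

\section{Introduction}

A closed minimal surface of low genus in the unit sphere $S^3 \subset \mathbb{R}^4$ is strongly constrained by its topology. In genus $0$, Almgren \cite{Almgren} showed that the great spheres are the only examples. In genus $1$, the model is the Clifford torus
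\[S^1 \big( \tfrac{1}{\sqrt{2}} \big) \times S^1 \big( \tfrac{1}{\sqrt{2}} \big) \subset \mathbb{R}^2 \times \mathbb{R}^2,\]
a flat surface with principal curvatures $\pm 1$. Lawson \cite{Lawson2} found infinitely many other immersed minimal tori, as well as embedded minimal surfaces of every genus. His conjecture \cite{Lawson3} that there are no further embedded tori was settled by Brendle in 2012:

\begin{theorem}[Brendle \cite{Brendle}]
\label{main.theorem}
Up to isometries of $S^3$, the Clifford torus is the only embedded minimal torus in $S^3$.
\end{theorem}

Brendle applies the maximum principle to a function of two points, a technique developed for curvature flows by Huisken \cite{Huisken} and Andrews \cite{Andrews}. Expositions can be found in \cite{Andrews-lecture} and \cite{Brendle-survey}. Hauswirth, Kilian, and Schmidt \cite{HKS} later obtained the theorem from the theory of integrable systems. Very recently, Zhao \cite{Zhao} gave a spinorial proof. It starts from the strict form of the eigenvalue bound of Choi and Wang \cite{Choi-Wang}, passes through the spectrum of the Dirac operator on the polar torus, and ends with a rigidity theorem of Montiel and Ros \cite{Montiel-Ros}.

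The proof in this paper is a simplification of Brendle's. Besides calculus and the Gauss and Codazzi equations, it uses only that a torus is conformally flat, and that Poisson's equation on a flat torus can be solved by Fourier series.

Here is the idea. Let $\Sigma$ be an embedded minimal torus with principal curvatures $\pm\lambda$. The function $\lambda$ is positive, and the task is to show that it is constant. Suppose it is not. Given a positive function $r$ on $\Sigma$, attach to each point $x$ the ball of radius $\arctan r(x)$ which is tangent to $\Sigma$ at $x$, on a suitable side. Scale $r$ by a constant so that no ball crosses $\Sigma$, but the ball at some point $\bar{x}$ touches $\Sigma$ a second time. If $r\lambda$ is close to a constant, this can be done with $r\lambda<1$, and the second derivative test gives
\begin{equation}
\label{intro}
\Delta \log (r\lambda) + \frac{1-r\lambda}{1+r\lambda} \, |\nabla \log r|^2 \leq 0 \quad \text{at } \bar{x}.
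\end{equation}
Brendle takes $r\lambda$ to be exactly constant. Then (\ref{intro}) is not contradictory: it only says that $\nabla \lambda$ vanishes at $\bar{x}$. To spread this information over $\Sigma$, he extends his calculation, with error terms, to arbitrary pairs of points. He then applies Bony's strong maximum principle for degenerate elliptic operators \cite{Bony}, and finally a unique continuation theorem \cite{Aronszajn}. (One could also treat the inscribed radius as a viscosity supersolution, in the spirit of \cite{Andrews} and \cite{Brendle-radius}. This trades Bony's theorem for a strong maximum principle for nonsmooth functions.)

We avoid all of these steps by choosing $r$ so that the left side of (\ref{intro}) is positive everywhere. Let $a>0$ be the mean value of $|\nabla \log \lambda|^2$, solve
\[\Delta w = a - |\nabla \log \lambda|^2,\]
and let $r\lambda$ be a constant multiple of $e^{\varepsilon w}$. The gradient term in (\ref{intro}) absorbs the negative part of $\varepsilon \, \Delta w$, and what remains is at least $\varepsilon a - O(\varepsilon^2)$. This is a contradiction for small $\varepsilon$.

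The inequality (\ref{intro}), including its gradient term, is due to Brendle (\cite{Brendle}, Section 2), and its interpretation by touching balls appears in \cite{Andrews-Li}. We derive it in a shorter way, by writing the two-point function as a single inner product. Proposition \ref{crossing} below also corresponds to a step in \cite{Brendle}. In place of the third order expansion used there, we adapt the classical argument of Tait and Kneser on nested osculating circles (see \cite{GTT}). Perturbing by a strict subsolution is a familiar device from Hopf's proof of the strong maximum principle. What appears to be new is the global choice of $w$ above, which makes the two-point inequality strict.

\section{The key inequality}

Let $F: \Sigma \to S^3$ be a minimal surface with unit normal $\nu$, second fundamental form $h$, and principal curvatures $\lambda_1 = \lambda \geq 0$ and $\lambda_2 = -\lambda$. We regard tangent vectors as elements of $\mathbb{R}^4$. Our sign convention is that $(F \circ \gamma)'' = h(\gamma',\gamma') \, \nu - F$ along a unit speed geodesic $\gamma$. Minimality and the Codazzi equations give the standard formulas
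\begin{equation}
\label{laplace}
\Delta F = -2F, \qquad \Delta \nu = -2\lambda^2 \, \nu.
\end{equation}
For a smooth positive function $r$ on $\Sigma$, we put
\[C = F + r \, \nu, \qquad G(x,y) = \langle C(x),F(y) \rangle.\]
The set $\{z \in S^3: \langle C(x),z \rangle > 1\}$ is the open ball at $x$ described in the introduction. Thus $G \leq 1$ means that none of these balls meets the surface.

\begin{proposition}
\label{key}
Assume that $G \leq 1$ on $\Sigma \times \Sigma$, and that $G(\bar{x},\bar{y}) = 1$ for two points with $F(\bar{x}) \neq F(\bar{y})$. If $r\lambda < 1$ at $\bar{x}$, then
\[\Delta \log r + 2 - 2\lambda^2 + \frac{1-r\lambda}{1+r\lambda} \, |\nabla \log r|^2 \leq 0 \quad \text{at } \bar{x}.\]
\end{proposition}

\textbf{Proof.}
Let $q = F(\bar{y})$. All other quantities are evaluated at $\bar{x}$ unless we indicate otherwise. Let $e_1,e_2$ be orthonormal principal directions for $\lambda_1,\lambda_2$, and let $r_i$ and $C_i$ denote the derivatives of $r$ and $C$ along $e_i$. Then
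\begin{equation}
\label{dC}
C_i = (1-r\lambda_i) \, e_i + r_i \, \nu.
\end{equation}
Put $d = 1 - \langle F,q \rangle > 0$. Since $G$ has the maximum value $1$ at $(\bar{x},\bar{y})$, we have $\langle C,q \rangle = 1$ and $\langle C_i,q \rangle = 0$. In other words,
\begin{equation}
\label{q}
\langle \nu,q \rangle = \frac{d}{r}, \qquad \langle e_i,q \rangle = -\frac{d}{r} \, \frac{r_i}{1-r\lambda_i}.
\end{equation}

The derivative of $G$ in $y$ vanishes as well, so $C$ is orthogonal to $T_{\bar{y}} \Sigma$. Hence $\eta = (C-q)/r$ is orthogonal to both $T_{\bar{y}} \Sigma$ and $q$. It is a unit vector, because $|C-q|^2 = (1+r^2) - 2 + 1 = r^2$. Since $\langle C_i,q \rangle = 0$ and $\langle C_i,\eta \rangle = \langle C_i,C \rangle / r = r_i$, we can write
\begin{equation}
\label{dC.2}
C_i = (1-r\lambda_i) \, f_i + r_i \, \eta \quad \text{with } f_i \in T_{\bar{y}} \Sigma.
\end{equation}
Computing $\langle C_i,C_j \rangle$ from (\ref{dC}) and from (\ref{dC.2}), we see that $f_1,f_2$ are orthonormal.

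Now let $x$ and $y$ move simultaneously along the geodesics with initial velocities $e_i$ and $f_i$. The second derivative of $G$ at the initial time is nonpositive. Summing over $i$ and using (\ref{laplace}) and (\ref{dC.2}), we obtain
\begin{align*}
0 &\geq \langle \Delta C,q \rangle + 2 \sum_i \langle C_i,f_i \rangle + \langle C,\Delta F(\bar{y}) \rangle \\
&= \langle \Delta C,q \rangle + 2 \sum_i (1-r\lambda_i) - 2 = \langle \Delta C,q \rangle + 2.
\end{align*}
By (\ref{laplace}), we have $\Delta C = -2F + (\Delta r - 2\lambda^2 r) \, \nu - 2 \sum_i \lambda_i \, r_i \, e_i$. We substitute (\ref{q}) and divide by $d$. This gives
\begin{align*}
0 &\geq 2 - 2\lambda^2 + \frac{\Delta r}{r} + \sum_i \frac{2r\lambda_i}{1-r\lambda_i} \, \frac{r_i^2}{r^2} \\
&= 2 - 2\lambda^2 + \Delta \log r + \sum_i \frac{1+r\lambda_i}{1-r\lambda_i} \, \frac{r_i^2}{r^2}.
\end{align*}
Both coefficients in the last sum are at least $\frac{1-r\lambda}{1+r\lambda}$. \qed

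\section{Proof of Theorem \ref{main.theorem}}

From now on, $F: \Sigma \to S^3$ is an embedded minimal torus. We begin with a classical consequence of the genus assumption (cf. \cite{Lawson2}, Proposition 1.5).

\begin{proposition}
\label{hopf}
The function $\lambda$ is positive. Moreover, we can identify $\Sigma$ with a quotient of the $(s,t)$-plane by a lattice in such a way that the metric is $\lambda^{-1} (ds^2+dt^2)$ and $h = ds^2-dt^2$. In particular,
\begin{equation}
\label{gauss}
\Delta \log \lambda = 2 - 2\lambda^2.
\end{equation}
\end{proposition}

\textbf{Proof.}
By uniformization, $\Sigma$ is a quotient of $\mathbb{C}$ by a lattice, with a metric of the form $e^{2u} (ds^2+dt^2)$. Minimality gives $h_{tt} = -h_{ss}$, and the Codazzi equations then say that $h_{ss} - i h_{st}$ is a holomorphic function of $s+it$. Being doubly periodic, it is constant. It is not zero, since otherwise the Gaussian curvature $K = 1-\lambda^2$ of the torus would be identically $1$. After multiplying $s+it$ by a complex constant, we have $h = ds^2-dt^2$, and hence $\lambda = e^{-2u}$. Finally, $\Delta \log \lambda = -2 \, \Delta u = 2K$. \qed

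\medskip

Because $F$ is injective, the function
\[k(x,y) = \frac{\langle \nu(x),F(y) \rangle}{1 - \langle F(x),F(y) \rangle}\]
is defined and continuous for all $x \neq y$. If $y = \exp_x(\tau e)$ for a unit vector $e$, then the numerator is $\frac{1}{2} h(e,e) \, \tau^2 + O(\tau^3)$ and the denominator is $\frac{1}{2} \tau^2 + O(\tau^3)$, uniformly in $x$ and $e$. Therefore,
\begin{equation}
\label{diagonal}
k(x,y) \leq \lambda(x) + O(\operatorname{dist}_\Sigma(x,y))
\end{equation}
near the diagonal.

\begin{proposition}
\label{crossing}
If $\lambda$ is not constant, then for one of the two choices of $\nu$ there are points $x_0 \neq y_0$ with $k(x_0,y_0) > \lambda(x_0)$.
\end{proposition}

\textbf{Proof.}
By Proposition \ref{hopf}, we have $\nu_s = -\lambda F_s$ and $\nu_t = \lambda F_t$. Pick a point $y_0$ where $\nabla \lambda \neq 0$. There is a coordinate line $\gamma(\tau)$ with $\gamma(0) = y_0$, traversed in a suitable direction, along which $\lambda'(0) < 0$. For the appropriate sign of $\nu$, we have $\nu' = -\lambda F'$ along $\gamma$. Consequently,
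\[\frac{d}{d\tau} \Big( \langle \nu,F(y_0) \rangle - \lambda \, \big( 1 - \langle F,F(y_0) \rangle \big) \Big) = -\lambda' \, \big( 1 - \langle F,F(y_0) \rangle \big) > 0\]
for small $\tau > 0$. The expression being differentiated vanishes at $\tau = 0$, so it is positive for small $\tau > 0$. We take $x_0 = \gamma(\tau)$. \qed

\begin{proposition}
\label{constant}
The function $\lambda$ is constant.
\end{proposition}

\textbf{Proof.}
Suppose not. Choose $\nu$, $x_0$, $y_0$ as in Proposition \ref{crossing}, and fix a number $\alpha$ with $1 < \alpha < k(x_0,y_0)/\lambda(x_0)$. The mean value $a$ of $|\nabla \log \lambda|^2$ over $\Sigma$ is positive. Since $a - |\nabla \log \lambda|^2$ has mean value zero, there is a smooth function $w$ with
\begin{equation}
\label{poisson}
\Delta w = a - |\nabla \log \lambda|^2.
\end{equation}
Subtracting a constant, we may assume that $w \leq 0$. Next, we fix $\varepsilon > 0$ so small that
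\[e^{\varepsilon w(x_0)} \, \frac{k(x_0,y_0)}{\lambda(x_0)} > \alpha, \qquad \varepsilon \leq \frac{\alpha-1}{\alpha+1}, \qquad 2\varepsilon \, \max_\Sigma \big( |\nabla \log \lambda| \, |\nabla w| \big) < a.\]

The function $e^{\varepsilon w(x)} \, k(x,y)/\lambda(x)$ exceeds $\alpha$ at $(x_0,y_0)$. By (\ref{diagonal}), it is less than $\alpha$ near the diagonal. Hence it attains a maximum $\kappa > \alpha$ at some pair $\bar{x} \neq \bar{y}$. We define
\[r = \frac{e^{\varepsilon w}}{\kappa \, \lambda}.\]
Then $r(x) \, k(x,y) \leq 1$ for all $x \neq y$, with equality at $(\bar{x},\bar{y})$. Equivalently, $G \leq 1$ and $G(\bar{x},\bar{y}) = 1$. Moreover, $r\lambda < 1/\alpha$, so that $\frac{1-r\lambda}{1+r\lambda} \geq \varepsilon$. By (\ref{gauss}), we have $\Delta \log r + 2 - 2\lambda^2 = \varepsilon \, \Delta w$. Thus Proposition \ref{key} and (\ref{poisson}) show that, at $\bar{x}$,
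\begin{align*}
0 \geq \Delta w + |\nabla \log r|^2
&= a - |\nabla \log \lambda|^2 + |\nabla \log \lambda - \varepsilon \, \nabla w|^2 \\
&\geq a - 2\varepsilon \, |\nabla \log \lambda| \, |\nabla w| > 0.
\end{align*}
This is a contradiction. \qed

\medskip

It remains to identify the surface; this last step is classical \cite{Lawson1}. Proposition \ref{constant} and (\ref{gauss}) give $\lambda = 1$. In the coordinates of Proposition \ref{hopf}, we therefore have
\[\nu_s = -F_s, \qquad \nu_t = F_t, \qquad F_{ss} = \nu - F, \qquad F_{tt} = -\nu - F.\]
It follows that $P = \frac{1}{2} (F-\nu)$ depends only on $s$ and satisfies $P_{ss} = -2P$, while $Q = \frac{1}{2} (F+\nu)$ depends only on $t$ and satisfies $Q_{tt} = -2Q$. At the origin, the vectors $\sqrt{2} \, P$, $P_s = F_s$, $\sqrt{2} \, Q$, $Q_t = F_t$ form an orthonormal basis of $\mathbb{R}^4$. In this basis,
\[F = P + Q = \tfrac{1}{\sqrt{2}} \, \big( \cos \sqrt{2} s, \, \sin \sqrt{2} s, \, \cos \sqrt{2} t, \, \sin \sqrt{2} t \big).\]
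So $F$ embeds $\Sigma$ onto the Clifford torus, and Theorem \ref{main.theorem} is proved.

\end{document}
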